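\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}
\setlist{itemsep=2pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\sn}[1]{\mathsf{#1}}

\begin{document}
\title{Deterministic Self-Stabilizing Leader Election\\ in a Near-Linear Number of Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic self-stabilizing algorithm that elects a leader and builds a spanning tree in $O(m\log^5 n)$ moves, from any initial configuration and under the distributed unfair daemon. Here $n$ and $m$ are the numbers of nodes and edges, and the nodes know a polynomial upper bound on $n$. The best previous general bound was $O(n^3)$, and we know of no earlier subquadratic bound even for networks of bounded degree. On sparse networks, the new bound is optimal up to logarithmic factors.

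We also give a randomized compiler. It turns any asynchronous algorithm that sends at most $q$ messages per edge into a silent self-stabilizing algorithm with $\tilde O(qm)$ moves. In particular, a minimum spanning tree can be stabilized in $\tilde O(m)$ moves. Both results rest on the power-of-two checking schedule of near-optimal synchronizers, which we use to limit the work that corrupted states can cause.
\end{abstract}

\tableofcontents

\section{Introduction and Related Work}

Most distributed algorithms assume that every processor starts in a prescribed state. A network that runs for a long time offers no such promise, since memories get corrupted and machines restart in the middle of a computation. \emph{Self-stabilization}, introduced by Dijkstra~\cite{Dij74}, drops the assumption and asks for an algorithm that recovers from every configuration. How much more work does recovery take than a computation from a clean start?

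For \emph{leader election}, the known gap has been polynomial. From a clean start, $O(m+n\log n)$ messages suffice~\cite{GHS83}. From an arbitrary start, with an adversary choosing which nodes run, the best general bound is $O(n^3)$ state changes. In this paper, we reduce the cost of recovery to $\tilde O(m)$, which is within logarithmic factors of the clean-start bound.

\subsection{Model and complexity measures}

\noindent\textbf{The atomic-state model.} The network is a connected graph $G=(V,E)$ with $n\ge2$ nodes, $m$ edges and diameter $D$. Nodes have distinct identifiers in $\{1,\dots,N\}$, where $N\le\poly(n)$ is known to all. The state of a node has one field per incident edge, and both endpoints know which field belongs to their edge. A node can read the identifiers and states of its neighbors. An algorithm is a set of guarded actions, and a node is \emph{enabled} if one of its guards holds.

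In each step, an adversary called the \emph{distributed unfair daemon} picks a nonempty set of enabled nodes. They all read the current configuration and then change their states simultaneously. Each of these state changes is a \emph{move}. The daemon may ignore an enabled node for as long as another node is enabled. Against a randomized algorithm, it sees the whole past but not future random bits.

\paragraph{Self-stabilization.} A configuration is \emph{terminal} if no node is enabled. An algorithm is \emph{silent and self-stabilizing} if it reaches a terminal configuration from every initial configuration, and the outputs are correct in every terminal configuration. Its \emph{move complexity} is the largest number of moves in an execution. Moves measure work. Time is measured in \emph{rounds}, where a round lasts until every node that was enabled at its start has moved or become disabled.

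In leader election, all nodes must output the identifier of one and the same node. This takes $n-1$ moves if the initial outputs are all different.

\subsection{State of the art}

\noindent\textbf{Polynomial move bounds.} A small round complexity says little about work. Several classical algorithms for BFS trees and for leader election make exponentially many moves under the unfair daemon~\cite{DJ16,ACD17}. Altisen, Cournier, Devismes, Durand, and Petit~\cite{ACD17} gave a leader election algorithm with $O(n^3)$ moves and $O(n)$ rounds. Devismes, Ilcinkas, Johnen, and Mazoit~\cite{DIJM23a} obtained $O(n^3)$ moves and $O(D)$ rounds from a general transformer. Their self-stabilizing synchronizer~\cite{DIJM23b} stabilizes in $O(\min\{n^3,n^2B\})$ moves, where $B=\Omega(D)$ is its clock period. If a root is already designated, a spanning tree can be built in $O(nD)$ moves~\cite{KK05}. All of these bounds are at least quadratic on a path.

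\paragraph{Near-linear bounds with synchrony.} D\'efago, Emek, Kutten, Masuzawa, and Tamura~\cite{DEKMT20} gave a randomized self-stabilizing election with $\tilde O(n)$ messages in the synchronous model. There, all nodes run in every round, so the adversary cannot hold an error back.

\paragraph{The obstacle.} An unfair daemon can do exactly that. Suppose the initial configuration contains $\Theta(n)$ small trees, each announcing a leader that does not exist. Each tree has a node that could notice the error. The daemon freezes these nodes, lets one tree spread over the network, and only then lets it collapse. Repeating this with every tree costs $\Theta(n^2)$ moves. Counters and confirmation messages do not obviously help, because they can be forged too.

\subsection{Our contribution}

\subsubsection{Leader election with near-linear work}

\begin{theorem}\label{thm:main}
There is a deterministic silent self-stabilizing algorithm that elects a leader and computes a spanning tree rooted at it in $O(m\log^5 n)$ moves under the distributed unfair daemon. It uses $O(\log^3 n)$ bits of memory per edge.
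\end{theorem}

This determines the move complexity of leader election, up to logarithmic factors, on all networks with $m=\tilde O(n)$. On dense networks it improves $O(n^3)$ to $\tilde O(n^2)$.

\begin{theorem}\label{thm:compiler}
Let $\alg$ be a deterministic asynchronous algorithm for FIFO links. Suppose that, when all nodes wake up spontaneously, $\alg$ sends at most $q\le\poly(n)$ messages of $O(\log n)$ bits over each edge, and that the nodes know $q$. Then the task of $\alg$ has a randomized silent self-stabilizing algorithm that makes $O(m\log^5n+qm\log^2n)$ moves under the distributed unfair daemon, in expectation and with high probability.
\end{theorem}

\begin{corollary}\label{cor:mst}
A minimum spanning tree, the number of nodes, and the smallest identifier can be computed by a randomized silent self-stabilizing algorithm in $O(m\log^5 n)$ moves, in expectation and with high probability.
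\end{corollary}

\paragraph{What is not achieved.} Our only bound on rounds is the bound on moves, which is much weaker than the $O(D)$ of~\cite{DIJM23a}. We use more memory than the $O(\log n)$ bits per node of~\cite{ACD17}, and the leader in \cref{thm:main} need not have the smallest identifier. We leave open whether $\tilde O(n)$ moves suffice on dense networks, and whether $\tilde O(m)$ moves can be combined with $\tilde O(D)$ rounds.

\subsubsection{The method and its sources}

The starting point is the synchronizer of Ghaffari and Trygub~\cite{GT23}, which builds on work of Awerbuch and Peleg~\cite{AP90} and of Awerbuch, Patt-Shamir, Peleg, and Saks~\cite{APPS92}. In it, a node of pulse $p$ waits for an ancestor about $2^{\ell(p)}$ steps back, where $2^{\ell(p)}$ is the largest power of two dividing $p$. Every scale is then checked regularly, at a logarithmic average cost.

Our observation is that this schedule still works when the counter $p$ is corrupted. Whatever value it starts from, it meets a multiple of $2^i$ within $2^i$ increments. A forged path of length $h$ therefore grows by only $O(h)$ before a check reaches its defective beginning. We extend this from paths to trees, and show that forged structures grow by only a constant factor in total. We then design an election in which every claim is certified by one path in such a tree.

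Several other ingredients have precedents. Our counter along a tree is a variant of the resource controller of Afek, Awerbuch, Plotkin, and Saks~\cite{AAPS96}. Promoting one of two candidates that meet follows Korach, Kutten, and Moran~\cite{KKM90}. Bad trees are frozen before they are deleted, as in~\cite{ACD17}. Our token passing resembles Dijkstra's four-state protocol~\cite{Dij74}. The compiler checks stored transcripts locally, an idea of Awerbuch and Varghese~\cite{AV91}.

\paragraph{Roadmap.} \Cref{sec:growth} gives a general mechanism for growing trees from an arbitrary configuration. \Cref{sec:election} uses it to prove \cref{thm:main}. \Cref{sec:compiler} proves \cref{thm:compiler}, and \cref{sec:apps} proves the corollary.

\section{Preliminaries}

\subsection{Levels}

As in~\cite{GT23}, the \textbf{level} $\ell(p)$ of a positive integer $p$ is the largest $i$ such that $2^i$ divides $p$. We set $\ell(0)=\infty$. The next lemma is the summation lemma of~\cite{GT23}, stated for an arbitrary interval.

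\begin{lemma}\label{lem:levels}
If $I$ consists of at most $h$ consecutive nonnegative integers, then
\[\sum_{p\in I}\min\{h,2^{\ell(p)+1}\}=O(h\log 2h).\]
\end{lemma}
\begin{proof}
For each $i$ with $2^i\le h$, at most $2h/2^i$ members of $I$ have level $i$, and they contribute at most $4h$. At most one member has $2^{\ell(p)}>h$, and it contributes $h$.
\end{proof}

\subsection{Reducing the degree}\label{sec:degree}

Replace each node $v$ by a path of \textbf{sites} $(v,u)$, one for each neighbor $u$, and join $(v,u)$ to $(u,v)$. The resulting graph is connected, has maximum degree at most three, and has $\nu=2m\le N^2$ sites. A site is identified by its pair of node identifiers, and these pairs are ordered lexicographically.

We describe our algorithms as actions of sites. When a node moves, it executes all enabled actions of its sites simultaneously. Every move contains at least one action, so it suffices to count actions.

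\section{Growing trees from an arbitrary configuration}\label{sec:growth}

\subsection{The abstraction}

Each site has $S=\poly(\log n)$ named \textbf{slots}, and we write $Z=\nu S$ for the total number of slots. An \emph{address} is a site together with a slot name. A slot is empty or holds a \textbf{cell}. If a slot is emptied and filled again, we regard its content as a new cell.

Every cell has a \emph{record} of $O(\log n)$ bits that never changes. One slot per site permanently holds a \textbf{root}, whose record is a constant of the algorithm and whose depth is $0$. The record of any other cell contains a \emph{depth}, the address of a \textbf{parent} at the same or an adjacent site, and possibly the address of a \textbf{host} at the same site. The parent and the host are the \textbf{sponsors} of the cell. The words ancestor and descendant always refer to parents.

An application supplies \emph{rules}. Given the addresses and records of the sponsors, the rules say which records may be created in which slots. A cell is \textbf{consistent} if it is a root, or if its sponsor addresses hold cells from which a rule produces it. A consistent cell is a \textbf{dependent} of its sponsors. We require three properties.
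\begin{enumerate}[label=(P\arabic*)]
\item A rule gives the new cell the depth of its parent plus one. Depths are at most $D^*=N^2S$, and rules that would exceed this bound are omitted.
\item There is a partial order on records in which every dependent comes strictly after its sponsors.
\item A cell has at most $10$ dependents at any time.
\end{enumerate}

A cell is \emph{alive} or \emph{dead}, and roots are always alive. A cell is \textbf{blocked} if it is inconsistent, is dead, or has a blocked host. A site can tell which of its own cells are blocked, since hosts are at the same site.

For each sponsor, a cell also has an \textbf{origin}, which is \emph{open} or \emph{closed}. The cell is \textbf{ready} if it is alive and all of its origins are closed. Origins are closed by the probes of \cref{sec:probes}, where the marks and transit registers mentioned below are defined. Cells have three actions.

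\begin{description}
\item[Create.] Suppose a slot is empty, and no cell or mark points to it or into it. If a rule for this slot applies to a ready parent and, where needed, a ready unblocked host, create the cell. It is alive, its origins are open, and its transit register is empty. If there are several choices, take the first.
\item[Die.] A living cell becomes dead if it is inconsistent or has a dead sponsor.
\item[Erase.] A dead cell is erased if it has no dependent, its transit register is empty, and its origins are closed and have no successors.
\end{description}
An application may also let a ready non-root cell \emph{retire}, that is, become dead. Only \cref{sec:compiler} uses this.

\begin{definition}
A cell is \textbf{initially blocked} if it is present and blocked in the initial configuration. A cell is a \textbf{ghost} if it is initially blocked, or if it is consistent and its parent is a ghost.
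\end{definition}

Ghosts are the forged structures. They exist only in the analysis, as a ghost far below the blocked cell may look entirely normal. We prove two guarantees.

\begin{theorem}[Work guarantee]\label{thm:work}
Consider a finite prefix of an execution. Let $X$ be the number of cells in it, initial or created. Let $Y$ be the number of created cells that become ready and have no ghost sponsor. Then $X=O(Z+Y)$, and the prefix has $O((Z+Y)\log^3n)$ actions.
\end{theorem}

\begin{theorem}[Progress guarantee]\label{thm:progress}
In a terminal configuration, all cells are ready and unblocked. Moreover, whenever a rule applies to existing cells, the slot that it would fill is occupied.
\end{theorem}

\subsection{Probes}\label{sec:probes}

\noindent\textbf{A first attempt.} A new cell could ask for permission from the root above each sponsor. No ghost would obtain it, but growing a path would take quadratic work. We instead place a binary counter along the ancestors, so that most requests stop early. Requests can be forged as well, however, and many forged requests could travel up one long path. We therefore make each request inspect its own trail, on the schedule given by the levels.

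\paragraph{Marks.} A request is a path of \textbf{marks}, starting at an origin. Besides its origins, each cell has one \emph{transit register}, which can hold a \emph{transit mark}. Every mark is open or closed, \emph{faces} up or down, and stores a message. An origin has index $0$ and always faces up. A transit mark has an index in $\{1,\dots,D^*+1\}$ and points to the register of another mark at the same or an adjacent site.

For a mark $a$ on a consistent non-root cell, let $\nxt(a)$ be the corresponding sponsor if $a$ is an origin, and the parent of the cell otherwise. A transit mark $b$ is \textbf{linked} to $a$ if
\begin{itemize}
\item $b$ points to $a$, lies on $\nxt(a)$, and has the index of $a$ plus one, and
\item it is not the case that $a$ faces down and $b$ faces up.
\end{itemize}
We then call $a$ the \emph{predecessor} of $b$, and $b$ the \emph{successor} of $a$.

\paragraph{The head.} Along a chain of linked marks, all those facing up precede all those facing down. So at most one pair of adjacent marks face each other. Each link has a \emph{turn bit}, stored as the exclusive or of one bit at each end. The mark of the facing pair that this bit designates \textbf{holds the head}, and it receives the message stored in the other mark.

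To \emph{send} a message up or down, a mark stores the message, faces that way, and sets the turn bit of that link to designate the other end. If there is no successor, sending up just means facing up.

A mark is \textbf{free} if all of the following hold: it is open; it is an origin or has an open predecessor; every mark pointing to it is open and linked to it; and Die is not enabled for its cell.

\paragraph{Checkpoints.} Let $\lambda=\lceil\log_2(D^*+2)\rceil$, and let $K=2^\kappa$ be the least power of two with $K\ge22\lambda$. Both $\lambda$ and $K$ are $O(\log n)$. Each cell has a \emph{counter bit} for every $i\in\{\kappa,\dots,\lambda\}$, which is $0$ when the cell is created. A transit mark is an \textbf{$i$-checkpoint}, for such an $i$, if its index lies in $[2^i,2^{i+1})$ and the depth of its cell is divisible by $2^i$. Its \emph{bit} is counter bit $i$ of that cell. A chain that covers all indices in $[2^i,2^{i+1})$ has exactly one $i$-checkpoint.

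\paragraph{Actions.} Marks have the following actions.
\begin{description}
\item[Extend.] Let $y$ be an unblocked cell of depth $p$ whose transit register is empty and has no mark pointing to it. Suppose an open mark $a$ on a living cell faces up and has $\nxt(a)=y$. Create an open mark on $y$ that points to $a$ and has the next index $k$, provided $k\le D^*+1$. The new mark sends $\sn{audit}(\min\{k,2^{\ell(p)+1}\})$ down.
\item[Relay.] A free mark that holds the head handles its message.
\begin{itemize}
\item On $\sn{audit}(r)$, it sends $\sn{audit}(r-1)$ down if $r>1$ and it is not an origin. Otherwise it sends $\sn{ok}$ up.
\item On $\sn{ok}$, it sends $\sn{ok}$ up if it has a successor. Otherwise it \textbf{decides}. If it is a checkpoint whose bit is $0$, it sets the bit to $1$ and sends $\sn{finish}$ down; this is a \textbf{stop}. In all other cases it faces up; this is a \textbf{pass}.
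\item On $\sn{finish}$, it clears its bit if it is a checkpoint. Then it closes if it is an origin, and sends $\sn{finish}$ down otherwise.
\end{itemize}
\item[End.] A free mark that faces up, has no successor, and lies on a root or a dead cell acts as if it had received $\sn{finish}$.
\item[Close.] An open transit mark closes if it is not linked or its predecessor is closed.
\item[Remove.] A closed transit mark with no successor is removed.
\end{description}

\subsection{Analysis}

Throughout, all counts refer to a fixed finite prefix of an execution.

\subsubsection{Basic properties}

\begin{lemma}\label{lem:stable}
Created cells are consistent and created transit marks are linked. As long as a cell exists, it does not change between consistent and inconsistent; if consistent, it keeps the same sponsors; and once blocked, it stays blocked. As long as a transit mark exists, it does not change between linked and unlinked.
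\end{lemma}
\begin{proof}
Create uses living sponsors, and Erase removes only cells that were dead before the step. So a created cell is consistent. A cell with a dependent is not erased, and a slot to which a cell points is not refilled. Since records do not change, this gives the claims on consistency. Death is permanent, so the claim on blocked cells follows by induction along hosts.

The same argument applies to marks. Extend uses an open mark on a living cell, so that mark survives the step. A mark with a successor does not disappear, and a register to which a mark points is not refilled.

It remains to consider directions. Suppose $a$ faces down, and $b$ points to $a$ and faces up. Then neither mark is free, so neither turns. In a linked chain, at most one mark has Relay or End enabled. All marks below it face up and all marks above it face down, so the links survive whichever way it turns. Finally, when Extend is enabled above $a$, neither Relay nor End is enabled in the chain of $a$.
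\end{proof}

\begin{definition}
In the initial configuration, a \textbf{probe} is a maximal sequence of open marks, each linked to the one before. A created origin starts a new probe, and a created transit mark joins the probe of its predecessor. A probe is \textbf{rooted} if its first mark is an origin. Its \textbf{length} is the number of marks that ever belong to it.
\end{definition}

Two facts follow directly from the actions. First, the marks of a probe close in order, starting with the first mark. In a rooted probe, this begins only when $\sn{finish}$ reaches the origin. Second, a created transit mark faces down until its audit returns as $\sn{ok}$. It then decides, exactly once, and it can get a successor only after a pass.

\begin{lemma}\label{lem:probecost}
A probe of length $h$ accounts for $O(h\log n)$ actions.
\end{lemma}
\begin{proof}
The messages of a probe form a single sequence. Whatever message is present initially, it leads to at most one trip down and one trip up before a decision, an extension, or the final $\sn{finish}$. The audit of a mark created at depth $p$ takes at most $2\min\{h,2^{\ell(p)+1}\}$ relays. The created transit marks have consecutive depths, so \cref{lem:levels} bounds the total cost of the audits. The message $\sn{finish}$ travels down once. Each mark is created, closed and removed at most once.
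\end{proof}

The next lemma shows that a corrupted counter cannot avoid a long audit.

\begin{lemma}\label{lem:forged}
A probe that is not rooted and has $h$ initial marks has length less than $3h$. None of its created checkpoints ever decides.
\end{lemma}
\begin{proof}
The first mark is unlinked or has a closed predecessor. So it is never free, and an audit that reaches it does not return. It has index at least $1$.

Choose $i$ with $h\le2^i<2h$. If $2^i$ marks are created, then one of them, say the $t$-th, lies at a depth divisible by $2^i$. Its distance from the first mark is $h+t-1$, which is less than both its index and $2^{i+1}$. Its audit therefore does not return, and it never gets a successor. Hence at most $2^i$ marks are created.

A created $i'$-checkpoint of index $k$ at depth $p$ has $2^{\ell(p)+1}\ge2^{i'+1}>k$. It sends $\sn{audit}(k)$, which cannot return without passing the first mark.
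\end{proof}

\begin{lemma}\label{lem:fail}
If $\sn{finish}$ is started by End on a dead cell, then every mark that handles it does so on a dead cell.
\end{lemma}
\begin{proof}
Suppose that a mark $a$ receives $\sn{finish}$ from a successor on a dead cell. Then $\nxt(a)$ is a dead sponsor of the cell of $a$. While that cell is alive, Die is enabled for it, and $a$ is not free. The claim follows by induction down the probe.
\end{proof}

\subsubsection{The counter}

In this subsection, decisions, stops and passes always refer to \emph{created} checkpoints. By \cref{lem:forged}, they all occur in rooted probes. Let $U_i$ be the number of cells on which an $i$-checkpoint decides.

\begin{lemma}\label{lem:private}
$U_i\le X/2^i$.
\end{lemma}
\begin{proof}
Let $y$ be such a cell, and let $p$ be its depth. The deciding mark has index at least $2^i$. So its probe has transit marks on $y$ and on descendants of $y$ at depths $p+1,\dots,p+2^i-1$. For each of these $2^i$ cells, $y$ is the nearest ancestor, counting the cell itself, whose depth is divisible by $2^i$. Different choices of $y$ thus give disjoint sets of cells.
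\end{proof}

\begin{lemma}\label{lem:length}
The total length of all probes is $O(X\log^2 n)$.
\end{lemma}
\begin{proof}
There are at most $X$ initial transit marks. By \cref{lem:forged}, the probes that are not rooted have total length at most $3X$. There are at most $2X$ rooted probes.

Let $a_i$ be the number of decisions at $i$-checkpoints. A checkpoint that passes occupies the transit register until it has handled $\sn{finish}$ and cleared its bit. So between two passes of $i$-checkpoints on one cell, an $i$-checkpoint stops there. It follows that at most $(a_i+U_i)/2$ of the $a_i$ decisions are passes.

Consider a probe that decides at an $(i+1)$-checkpoint. Either it passed at a created $i$-checkpoint, or its $i$-checkpoint is an initial mark. In the second case it has at least $2^i$ initial transit marks, which holds for at most $X/2^i$ probes. By \cref{lem:private},
\[
a_{i+1}\le\frac{a_i+U_i}{2}+\frac{X}{2^i},\qquad\text{and hence}\qquad 2^{i+1}a_{i+1}\le2^ia_i+3X .
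\]
Since $a_\kappa\le2X$, we get $2^ia_i\le(2K+3\lambda)X$ for every $i$.

A probe cannot grow beyond a created checkpoint without deciding there. So a rooted probe with $h$ initial marks and no such decision has length at most $4\max\{K,h\}$. A probe whose last such decision is at an $i$-checkpoint has length at most $2^{i+2}$. The total is $O(KX+\sum_i2^ia_i)=O(\lambda(K+\lambda)X)$.
\end{proof}

\begin{lemma}\label{lem:ghost}
At most $\lambda X/K$ created cells with a ghost sponsor ever become ready.
\end{lemma}
\begin{proof}
Suppose that a transit mark is created on a ghost $y$. Then $y$ is not blocked at that time, so it is not initially blocked. Hence $y$ is not a root, and its parent is a ghost. By induction, all later marks of this probe lie on ghosts, and the probe never reaches a root. If it finishes, it does so by a stop on a ghost or by End on a dead cell.

Now let $z$ be a created cell with a ghost sponsor, and suppose that $z$ becomes ready. Its origin for that sponsor closed while $z$ was alive. By \cref{lem:fail}, the probe finished by a stop on a ghost. It therefore suffices to count these stops.

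Let $s_i$ be the number of stops of $i$-checkpoints on ghosts, and put $T_i=\sum_{i'\ge i}s_{i'}$. Between two such stops on the same ghost $y$, a created $i$-checkpoint on $y$ clears the bit. The cell $y$ is alive at that time, because it later receives another mark. By \cref{lem:fail} and the first paragraph, the clearing probe finished by a stop on a ghost, at an $i'$-checkpoint with $i'>i$. Each probe has at most one $i$-checkpoint. Thus $s_i\le U_i+T_{i+1}$, which gives $T_i\le U_i+2T_{i+1}$. By \cref{lem:private},
\[
T_\kappa\le\sum_{i=\kappa}^{\lambda}2^{i-\kappa}U_i\le\frac{\lambda X}{K}.\qedhere
\]
\end{proof}

\subsubsection{The two guarantees}

\begin{proof}[Proof of \cref{thm:work}]
Let $A$ be the number of cells that are ever ready. At most $Z$ cells are initial, so \cref{lem:ghost} gives $A\le Z+Y+\lambda X/K$.

At most $Z$ created cells are still alive at the end of the prefix, and at most $A$ retire. Every other created cell dies after one of its sponsors has died. Charge it to the sponsor that died first. That sponsor was once ready, and the charged cell is its dependent right after the step in which it died. By (P3), at most $10A$ cells are charged. Therefore
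\[
X\le2Z+11A\le13Z+11Y+\frac{11\lambda}{K}X\le13Z+11Y+\frac X2,
\]
so $X=O(Z+Y)$.

Each cell is created, killed and erased at most once. Each initially closed mark is removed at most once. By \cref{lem:probecost,lem:length}, the probes account for $O(X\log^3n)$ actions.
\end{proof}

\begin{proof}[Proof of \cref{thm:progress}]
If there were a closed transit mark, take one of largest index. Either Remove is enabled for it, or it has an open successor for which Close is enabled. So all transit marks are open. Since Close is disabled, they are all linked, and they lie in rooted probes with open origins. Since Die is disabled, every living cell is consistent and has living sponsors, and so it is unblocked. In particular, all open marks are free.

Suppose that some probe has an open origin. Relay and End are disabled. So in every such probe, the last mark $a$ faces up and lies on a living non-root cell. Choose the probe for which $y=\nxt(a)$ has the smallest depth. Extend is disabled at $y$, so $y$ carries a transit mark of some probe. The last mark $a'$ of that probe lies on $y$ or on an ancestor of $y$. Then $\nxt(a')$ has smaller depth than $y$, a contradiction. Hence all origins are closed and there are no transit marks.

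If there were a dead cell, take one that is maximal in the order of (P2). Its dependents would be dead, so it has none, and Erase is enabled. Thus all cells are ready and unblocked, and all pointers lead to occupied slots. The last claim follows because Create is disabled.
\end{proof}

\section{Leader election}\label{sec:election}

The election proceeds in stages. Each candidate of stage $j$, called a \emph{seed}, floods the network. When two floods meet, one candidate may capture the other and advance to stage $j+1$. This halves the number of candidates.

The difficulty is that a stage number can be forged. The guarantees of \cref{sec:growth} protect only what is certified by the ancestors of a cell. So a candidate must copy the entire ancestor path of its rival into its own ancestor path before it advances. If the rival is a ghost, the copy is never completed, and \cref{lem:ghost} pays for the attempt.

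\subsection{The algorithm}

Let $L=\lceil\log_2N^2\rceil$. The slot names are $\sn{root}$ and, for $0\le j\le L$,
\[
\sn{flood}_j,\quad\sn{up}_j,\quad\sn{lock}_j,\quad\sn{down}_j,\quad\sn{back}_j .
\]
Each name comes with a \emph{copy number} in $\{0,\dots,L\}$, which is $0$ unless stated otherwise. We write $\sigma^+$ for the slot $\sigma$ with its copy number increased by one. Thus $S=O(\log^2n)$.

A record contains a \emph{kind}, which is \textbf{seed}, \textbf{flood}, \textbf{out} or \textbf{home}. It also contains a \emph{stage} in $\{0,\dots,L\}$ and a \emph{label}, which is a site identifier. If the cell has a host, the record stores the parent address of that host, or says that the host is a root. The root at site $\alpha$ is a seed of stage $0$ with label $\alpha$.

A new cell inherits the label of its parent. It also inherits the stage, except in the last case of (R5). A cell with a host is created at the site of that host.

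\begin{enumerate}[label=(R\arabic*)]
\item The parent is a stage-$j$ seed at the same site, or a stage-$j$ flood cell at an adjacent site. There is no host. Create a flood cell in $\sn{flood}_j$.
\item The parent is a stage-$j$ flood cell at an adjacent site. The host is a stage-$j$ flood cell with a larger label. Create an out cell in $\sn{up}_j$.
\item The parent is a stage-$j$ out cell whose host is not a root. The new host $y$ is the parent of that host. Create an out cell
\begin{itemize}
\item in $\sn{up}_j$, if $y$ is a stage-$j$ flood cell;
\item in $\sn{lock}_j$, if $y$ is a stage-$j$ seed;
\item in $\sigma^+$, if $y$ has stage less than $j$ and lies in slot $\sigma$.
\end{itemize}
\item The parent is a stage-$j$ out cell whose host is a root. The new host is the stage-$j$ out cell in $\sn{up}_j$ at the same site. Create a home cell in $\sn{down}_j$.
\item The parent is a stage-$j$ home cell. The new host $y$ is the parent of its host. Create
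\begin{itemize}
\item a home cell in $\sn{down}_j$, if $y$ is a stage-$j$ out cell in $\sn{up}_j$;
\item a home cell in $\sn{back}_j$, if $y$ is a stage-$j$ flood cell;
\item a seed of stage $j+1$ in $\sn{lock}_j$, if $y$ is a stage-$j$ seed.
\end{itemize}
\end{enumerate}
Rules that would exceed the range of a field are omitted. The slot $\sn{lock}_j$ records the fate of the stage-$j$ seed at its site. It holds an out cell if that seed was captured, and the next seed if it advanced.

\paragraph{Output.} Each site outputs the label and the parent of its flood cell of highest stage, if it has a flood cell.

\medskip
Property (P1) holds by definition. For (P2), order records lexicographically by stage, kind and depth, with the kinds in the order listed above. For (P3), a flood cell has at most six children and hosts at most three cells. Every other cell has at most one child and hosts at most two cells.

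\subsection{Analysis}

\begin{definition}
A cell is \textbf{solid} if it is a root, or if it is not initially blocked and all of its sponsors are solid.
\end{definition}

By induction along the order of (P2), a solid cell never dies. So there are at most $Z$ solid cells in any execution. The label of a solid cell is the site of the root above it.

A \emph{trail} of stage $j$ is a path of solid cells, each the parent of the next, that starts with a cell made by (R2) and continues by (R3)--(R5). Every solid out or home cell, and every solid seed other than a root, lies on a trail. An out or home cell has at most one child, so trails do not branch.

\begin{lemma}\label{lem:trail}
Every solid seed lies at the site named by its label. Moreover, consider a trail of stage $j$ whose first cell has parent $a$ and host $b$. The hosts of its cells form a prefix of the following sequence:
\begin{enumerate}[label=(\roman*)]
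\item $b$ and its ancestors, up to the root;
\item the cells of this trail that lie in slots $\sn{up}_j$, in reverse order;
\item $a$ and its ancestors, up to the seed of stage $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the stage. The claim on seeds holds for roots. Assume it for the seeds of stage $j$, and let $\beta$ be the label of $b$.

Rule (R3) follows the ancestors of $b$, which gives (i). The stage-$j$ seed above $b$ lies at site $\beta$. By (R1), so does its flood child. Hence the last $\sn{up}_j$ cell of the trail lies at $\beta$. Part (i) ends at the root at $\beta$, so the host chosen by (R4) is exactly this cell. Rule (R5) then follows its ancestors, which gives (ii) and (iii).

A seed of stage $j+1$ is made only at the end of (iii). It lies at the site of the stage-$j$ seed above $a$, and it has the same label.
\end{proof}

\subsubsection{The number of moves}

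\begin{lemma}\label{lem:classify}
A cell that is not a ghost is either solid, or an out cell whose host is a ghost.
\end{lemma}
\begin{proof}
We use induction along the order of (P2). Let $x$ be neither a root nor a ghost. Then $x$ is consistent and not initially blocked, and its parent $p$ is not a ghost. The host of a non-ghost is not initially blocked. For an initial cell this follows from the definition of blocked, and for a created cell from the guard of Create.

If $x$ is made by (R1), then $p$ is not an out cell. So $p$ is solid, and so is $x$.

Let $x$ be an out cell whose host $y$ is not a ghost. Under (R2), both $p$ and $y$ are flood cells, and they are solid by induction. Under (R3), let $y'$ be the host of $p$. It is not initially blocked, and its parent $y$ is not a ghost. So $y'$ is not a ghost, and $p$ is solid by induction. Then $y'$ is solid, and so is its parent $y$. In both cases $x$ is solid.

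Under (R4), the host of $p$ is a root, so $p$ is solid by induction. By \cref{lem:trail}, the host of $x$ is an ancestor of $p$, and hence solid.

Under (R5), $p$ is a home cell, so it is solid by induction. The host of $x$ is the parent of the host of $p$, and hence solid.
\end{proof}

\begin{corollary}\label{cor:moves}
Every execution has $O(m\log^5n)$ actions.
\end{corollary}
\begin{proof}
By \cref{lem:classify}, a created cell with no ghost sponsor is solid. So $Y\le Z=O(m\log^2n)$ in \cref{thm:work}, for every finite prefix.
\end{proof}

\subsubsection{Correctness}

Fix a terminal configuration, and regard it as an initial configuration. By \cref{thm:progress}, no cell is blocked, so all cells are solid.

\begin{lemma}\label{lem:halve}
There are at most $\nu/2^j$ seeds of stage $j$.
\end{lemma}
\begin{proof}
The claim holds for $j=0$. A seed of stage $j+1$ ends a trail of stage $j$. This trail occupies two $\sn{lock}_j$ slots, one with an out cell and one with the new seed. Each of them is at a site that holds a seed of stage $j$. Trails do not branch, so different seeds of stage $j+1$ use disjoint pairs of sites.
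\end{proof}

The bounds on the fields prevent none of the rule applications used below. The ancestors of a cell occupy distinct slots, so all depths are less than $Z\le D^*$. By induction on $j$, a cell of stage $j$ has copy number at most $j$. Finally, if there are two seeds of stage $j$, then $j+1\le L$ by \cref{lem:halve}.

\begin{lemma}\label{lem:advance}
If two adjacent sites hold stage-$j$ flood cells with different labels, then there is a seed of stage $j+1$.
\end{lemma}
\begin{proof}
Suppose there is none. Then there is no seed of any higher stage, and every occupied $\sn{lock}_j$ slot holds an out cell. We repeatedly use the last claim of \cref{thm:progress}.

By (R2), some $\sn{up}_j$ slot is occupied. Among the cells in these slots, take one whose host has the smallest depth. By (R3), the parent of that host is not a flood cell. So it is a seed, and the $\sn{lock}_j$ slot at its site is occupied.

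Let $\beta$ be the smallest site whose $\sn{lock}_j$ slot is occupied. Consider the maximal trail through the cell $c$ in that slot, and let $a$ be the parent of its first cell. By (R2) and \cref{lem:trail}, the label $\alpha$ of $a$ is smaller than $\beta$. We claim that the trail completes parts (i) and (ii) of \cref{lem:trail}. If not, let $y$ be the next host in that sequence. The slot that the trail needs is then occupied by a cell $z$ that has host $y$ and belongs to a different trail. There are two cases.

\emph{The slot is $\sigma^+$, and $y$ has label $\beta$.} Let $j'$ be the stage of $z$. The trail of $z$ has passed through a seed of stage $j'$ with the same label as $y$. So it has an out cell in $\sn{lock}_{j'}$ at site $\beta$. We have $j'\le j$, as no higher stage has a seed. If $j'<j$, then the stage-$j$ seed at $\beta$ or one of its ancestors is a seed of stage $j'+1$ at $\beta$. That seed occupies the same slot, which is impossible. So $j'=j$, and the trail of $z$ contains $c$, a contradiction.

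\emph{The slot is $\sn{down}_j$, and $y$ is a cell of our trail.} By \cref{lem:trail}, the trail of $z$ contains $y$ too. This is again a contradiction.

The claim follows. By (R5), the $\sn{back}_j$ slot at the site of $a$ is occupied. Among the $\sn{back}_j$ cells whose hosts have label $\alpha$, take one whose host has the smallest depth. By (R5), the parent of that host is the stage-$j$ seed at $\alpha$, and $\sn{lock}_j$ at $\alpha$ is occupied. This contradicts the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
By \cref{cor:moves}, every execution ends within $O(m\log^5n)$ moves. In the terminal configuration, let $j$ be the highest stage that has a seed. By (R1) and connectivity, every site has a flood cell of stage $j$, and no site has one of a higher stage. By \cref{lem:advance}, these cells all have the same label $\alpha$. Their parent pointers form a spanning tree of the sites, rooted at $\alpha$.

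The leader is the node that owns $\alpha$. Every other node $v$ takes its stage-$j$ flood cell of smallest depth. The parent of this cell belongs to a neighbor of $v$, and $v$ chooses that neighbor as its parent in $G$. The smallest depth strictly decreases along these choices, so they form a spanning tree of $G$.

Each site has $O(\log^2n)$ slots of $O(\log n)$ bits, which gives the memory bound.
\end{proof}

\section{A compiler for algorithms with low congestion}\label{sec:compiler}

We now prove \cref{thm:compiler}. Each seed runs $\alg$ inside its flood, and the nodes keep the transcript. A transcript left over from the initial configuration may be wrong, in which case the seed starts again. A random name keeps the new run apart from all leftovers, so one restart suffices with high probability.

\subsection{The algorithm}

\noindent\textbf{Sessions.} Add a last kind, \textbf{session}, and a slot $\sn{run}_j$ for each stage. The record of a session cell contains a \emph{name} of $c\log N$ bits, for a large constant $c$. Rules (R1)--(R5) do not use session cells. We add one rule.
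\begin{enumerate}[label=(R\arabic*),start=6]
\item The host is a stage-$j$ flood cell $y$. Create a session cell in $\sn{run}_j$. If the parent of $y$ is a seed, then that seed is the parent of the new cell. The new cell is then a \textbf{session root}; any name is allowed, and Create draws it uniformly at random. Otherwise, the parent is the stage-$j$ session cell at the site of the parent of $y$, and the name is inherited.
\end{enumerate}
Properties (P1)--(P3) still hold. So does the analysis in \cref{sec:election} of the cells of the first four kinds.

\paragraph{Logs.} A session cell has an \emph{alarm} flag and an append-only \emph{log}. When the cell is created, the flag is off and the log is empty. The log at site $(v,u)$ records the wake-up of $v$, at most $q$ messages sent to $u$, and at most $q$ messages received from $u$. Each entry carries the position of its event in the history of $v$, and the \emph{time} of that event. Wake-up has time $0$. The time of a reception is one more than the larger of the time of the previous event at $v$ and the time at which the message was sent. The sending time is logged with the message at both ends. Times are bounded by $qN^2$.

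\paragraph{Running the algorithm.} A node $v$ takes part in stage $j$ when all of its sites hold stage-$j$ session cells with the same name. It then tests two conditions.
\begin{itemize}
\item Its logs are all empty, or they are exactly what $\alg$ produces at $v$ from the wake-up and the logged receptions, in the logged order.
\item Whenever the stage-$j$ cell across an edge has the same name, the messages logged as received over that edge form a prefix of those logged as sent at the other end.
\end{itemize}
If the test fails, $v$ raises the alarm on these cells. If it succeeds, $v$ wakes up, or receives the next undelivered message from a cell of the same name, provided the result fits in the logs. Erase takes precedence over simultaneous changes to the same cell.

A session cell also raises its alarm if one of its dependents has done so. A ready session root whose alarm is raised retires. Each node outputs what $\alg$ outputs on its logs of highest stage.

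\subsection{Analysis}

\begin{lemma}\label{lem:logs}
In every terminal configuration, the outputs are those of a complete execution of $\alg$.
\end{lemma}
\begin{proof}
The flood of the highest stage is a spanning tree. By \cref{thm:progress} and (R6), every site has a session cell of that stage, and all of them have the same name. None has its alarm raised, since the alarm could otherwise move up or make the session root retire. So all tests succeed.

Ordering the logged events by time gives a prefix of an execution of $\alg$ with FIFO links. Every continuation of this prefix fits in the logs. As no node is enabled, all nodes have woken up and all messages have been delivered.
\end{proof}

Call a drawn name \emph{fresh} if it differs from all names in the initial configuration and from all other drawn names.

\begin{lemma}\label{lem:sessions}
In a prefix of an execution in which all drawn names are fresh, $Y\le3Z$.
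\end{lemma}
\begin{proof}
We first show, by induction on depth, that a session cell $x$ that is not a ghost has a solid host. Its host $y$ is not initially blocked. The parent of $y$ is either the seed that is the parent of $x$, or the host of the parent of $x$. In the first case it is solid by \cref{lem:classify}, and in the second by induction. So $y$ is solid.

It follows that such a cell dies only by retiring or after its parent has died. A dead cell gets no new children. By induction along the flood tree, a session root that is not a ghost therefore has at most one descendant on each solid flood cell of its seed, counting the session root itself. It has no descendants elsewhere.

Next, consider a session root that is created below a solid seed. Its name is fresh, so the cells with this name are exactly this root and its descendants. They start with empty logs, and none of them dies before the session root retires. Until one of them raises an alarm, their logs form a prefix of an execution of $\alg$, and all tests on them succeed. So there is no first alarm, and this session root never retires.

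Each solid seed thus has at most two session roots that are not ghosts, one initial and one created. Hence at most $2Z$ session cells are not ghosts. The other kinds contribute at most $Z$ to $Y$, as in \cref{cor:moves}.
\end{proof}

\begin{proof}[Proof of \cref{thm:compiler}]
By \cref{lem:sessions,thm:work}, there is a bound $X^*=O(Z)$ such that $X\le X^*$ as long as all drawn names are fresh. One step draws at most $Z$ names. The first $X^*+Z$ draws are all fresh except with probability $(X^*+2Z)^2/N^c$, which is polynomially small. In that event, $X\le X^*$ holds throughout the execution.

The actions of \cref{sec:growth} then number $O(Z\log^3n)$. Every other action raises an alarm or appends to a log, and a cell admits $O(q)$ such changes. The total is $O(Z\log^3n+qZ)=O(m\log^5n+qm\log^2n)$.

This bound holds with high probability from every configuration. Applying it again after each failure gives termination with probability one, and the same bound in expectation. Correctness is \cref{lem:logs}.
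\end{proof}

\section{Applications}\label{sec:apps}

\begin{proof}[Proof of \cref{cor:mst}]
We assume $O(\log n)$-bit edge weights, with ties broken by identifiers. The asynchronous algorithm of Gallager, Humblet, and Spira~\cite{GHS83} computes a minimum spanning tree over FIFO links. It has $O(\log n)$ fragment levels and sends $O(1)$ messages per edge in each. One convergecast and one broadcast on the resulting tree give every node the number of nodes and the smallest identifier. Apply \cref{thm:compiler} with $q=O(\log N)$.
\end{proof}

\end{document}
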